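# Sandwich cellularity of KLR and weighted KLRW algebras from Harder–Narasimhan polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, uniform proof that weighted KLRW algebras of finite type and their cyclotomic quotients are involutive graded sandwich cellular, over any commutative ring. The cells are classes of crystal vertices, and the cellular basis descends to the cyclotomic quotient. The proof consists of an induction on Harder–Narasimhan polygons and a rank count. We also show that the particular basis proposed by Mathas and Tubbenhauer has to be replaced.

## 1. Introduction

### Previous results

The main result of Mathas and Tubbenhauer [MT, §§6.8–6.9] says that weighted KLRW algebras of finite type are graded affine sandwich cellular, and that their cyclotomic quotients are graded sandwich cellular. Their argument classifies faces of crystal graphs and uses computer checks in exceptional types.

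Other proofs cover parts of this statement.

- Kleshchev and Loubert [KLo] proved that KLR algebras of finite type are affine cellular over ℤ, by a type-by-type verification.
- Affine highest weight structures over a field were found by Kato [Kat], using geometry, and by Brundan, Kleshchev and McNamara [BKM], using the case analysis of [McN].
- Murata [Mur] gave a uniform proof over a field. It uses determinantial modules, R-matrices, the categorification theorem of [KK] and categorical $\mathfrak{sl}_2$-actions.
- Webster [W1] stratified the cyclotomic algebras with red strings, using a categorical Kac–Moody action.

### The statement

Let $A$ be a graded algebra with an anti-involution $\star$. A *sandwich datum* is a finite chain of $\star$-stable homogeneous ideals from $0$ to $A$, whose layers (the *cells*) have graded bimodule isomorphisms
$$A(\lambda)\cong\Delta_\lambda\otimes_{H_\lambda}\Delta_\lambda^\star,\qquad (v\otimes w^\star)^\star=w\otimes v^\star .$$
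We require the following.

- $H_\lambda$ is a graded algebra with an anti-involution that permutes a homogeneous basis. This basis is compatible with a chosen decomposition of $1$ into orthogonal $\star$-fixed idempotents.
- $\Delta_\lambda$ is a graded $(A,H_\lambda)$-bimodule and a finite direct sum $\bigoplus_S v_SH_\lambda$. Each $v_S$ is homogeneous, and $v_SH_\lambda\cong 1_SH_\lambda$ for one of the chosen idempotents $1_S$.

Lift the elements $v_Sb\otimes v_T^\star$ to $A$, where $b$ runs over the basis of $1_SH_\lambda1_T$. This gives an involutive graded sandwich cellular basis.

Call the datum *free* if the only chosen idempotent is $1$. This case gives the axioms (AC₁)–(AC₅) of [MT], with the coefficients in (AC₃) acting through $H_\lambda$. In general only triples $(S,b,T)$ with matching idempotents occur. The same happens in the basis of [MT, §6.8] and in [Bru].

Write $\mathrm{Sym}_m$ for the ring of symmetric polynomials in $m$ variables, and $R^\Lambda_\gamma$ for the cyclotomic KLR algebra.

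**Theorem A.** *Let $W$ be a weighted KLRW algebra of finite type over a commutative ring, with $n$ solid strings, red strings $\Lambda_{\rho_1},\dots,\Lambda_{\rho_\ell}$ ($\ell\ge0$), and any finite set of positionings. Let $\overline W$ be its cyclotomic quotient.*

1. *$W$ has a sandwich datum for the flip of diagrams. Its cells are labelled by tuples $\lambda=(\gamma_1,\dots,\gamma_\ell;(m_\beta)_{\beta\in\Phi^+})$, where $\Lambda_{\rho_a}-\gamma_a$ is a weight of $V(\Lambda_{\rho_a})$ and $\sum\gamma_a+\sum m_\beta\beta$ has height $n$. Moreover*
$$H_\lambda=K_1\otimes\dots\otimes K_\ell\otimes\bigotimes_{\beta\in\Phi^+}\mathrm{Sym}_{m_\beta},$$
*with each $K_a$ free of finite rank. If $\Lambda_{\rho_a}-\gamma_a$ has multiplicity one, $K_a$ is a commutative algebra of polynomials in dots. Otherwise $K_a=R^{\Lambda_{\rho_a}}_{\gamma_a}$.*
2. *The cells with some $m_\beta>0$ span the cyclotomic ideal. The other cells form a sandwich datum for $\overline W$.*
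3. *The datum is free if all these multiplicities are one. This holds, for example, if $\ell=0$, or in type $A$.*
4. *$W$ and $\overline W$ have homogeneous bases permuted by $\star$.*

The tuples $(m_\beta)$ are Lusztig's parameters for the crystal $\mathcal B(\infty)$. So the cells are classes of vertices of $\mathcal B(\Lambda_{\rho_1})\otimes\dots\otimes\mathcal B(\Lambda_{\rho_\ell})\otimes\mathcal B(\infty)$, where we remember only the weights of the first $\ell$ factors.

Theorem A gives the cellularity assertions of [MT] in full, including those for arbitrary dominant red labels (see §5). Their affine algebra is isomorphic to the KLR algebra, so the case $\ell=0$ gives it a free datum with polynomial sandwiched algebras. If one insists on a free datum in every cyclotomic case, part 4 supplies the coarse one with a single cell.

We do not reprove the assertion that the particular list of diagrams in [MT, §6.8] is a basis, because **that assertion is false as stated**. Section 6 gives a counterexample. It also shows that the $K_a$ cannot always be algebras of dots.

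### What is new

The two new arguments are the following.

- Theorem B computes the Harder–Narasimhan layers of any KLR algebra over ℤ, together with the involution, by a direct induction. It treats the affine and cyclotomic cases at once.
- Proposition 5 identifies the polynomial rings by counting ranks.

We use no case analysis, geometry, Ext computation, quantum PBW basis or categorical action.

Several ideas are borrowed. Harder–Narasimhan types are as in [Rei]. Semistable quotients come from [KR, McN, TW, W2], and extremal words from [KL1, Kle]. Red strings are treated as extra vertices, as in [W2]. Our use of intertwiners is related to the injectivity of R-matrices in [Mur].

## 2. Standard facts

We work over ℤ. Fix a symmetrizable Cartan matrix $(a_{ij})_{i,j\in I}$. Put $Q_{ii}=0$, and $Q_{ij}=1$ if $a_{ij}=0$. Otherwise put $Q_{ij}(x,x')=\pm(x^{-a_{ij}}-x'^{-a_{ji}})=Q_{ji}(x',x)$.

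For $\alpha\in Q^+$ of height $n$, the KLR algebra $R_\alpha$ has the usual generators $e(\mathbf i)$, $y_r$, $\psi_r$, where $\mathbf i$ runs over the words of weight $\alpha$. We use the relations of [KKK, §1.2]. The anti-involution $\star$ fixes the generators.

**(K1) Basis theorem** [KL1, KL2, Rou]. For any choice of reduced expressions, the elements $\psi_wy^{\mathbf c}e(\mathbf i)$ form a basis. Modulo terms with shorter $w$, the element $\psi_w$ is independent of the choice, and $\psi_wy_r\equiv y_{w(r)}\psi_w$. Symmetric polynomials in the dots of each colour are central. In particular
$$t=y_1y_2\cdots y_n$$
is central. It is also homogeneous and $\star$-fixed.

**(K2) Intertwiners** [KKK, §1.3.1]. Put $\varphi_re(\mathbf i)=(\psi_r(y_r-y_{r+1})+1)e(\mathbf i)$ if $i_r=i_{r+1}$, and $\varphi_re(\mathbf i)=\psi_re(\mathbf i)$ otherwise. The $\varphi_r$ satisfy the braid relations, $\varphi_wy_r=y_{w(r)}\varphi_w$, and
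$$\varphi_{w^{-1}}\varphi_we(\mathbf i)=\prod_{r<s,\ w(r)>w(s)}\bigl(Q_{i_ri_s}(y_r,y_s)+\delta_{i_ri_s}\bigr)e(\mathbf i).$$

**(K3) Nil-Hecke algebras** [KL1, §2.2]. The nil-Hecke algebra of a Young subgroup $\mathfrak S_{\mathbf a}$ is a matrix algebra of size $|\mathfrak S_{\mathbf a}|$ over $Z_{\mathbf a}=\mathbb Z[y]^{\mathfrak S_{\mathbf a}}$. Its longest crossing $\omega$ is $\star$-fixed. There is a monomial $\delta$ with $\omega\delta\omega=\omega$, and $\epsilon=\delta\omega$ is an idempotent of rank one.

**(K4) Numbers of simple modules** [KL2, LV]. Count graded simple modules up to shift, over any algebraically closed field. In finite type, their number for $R_\alpha$ is the number of ways to write $\alpha$ as an unordered sum of positive roots. For the finite-dimensional algebra $R^\Lambda_\gamma$, it is $\dim V(\Lambda)_{\Lambda-\gamma}$.

### Lattices with involution

All our graded abelian groups have finitely generated components. For such a group $M$ with a degree-preserving involution, put
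$$\hat H^\pm(M)=\ker(1\mp\star)/\operatorname{im}(1\pm\star).$$
A short exact sequence gives the usual six-term exact sequence of these groups.

Call $M$ *permuted* if $\star$ permutes a homogeneous basis. Every lattice with involution is a sum of trivial, sign and regular lattices [Rnr]. So $M$ is permuted if and only if it is torsion-free and $\hat H^-(M)=0$.

The *test functors* are $\hat H^+$ and the functors $M\mapsto M/pM$ for primes $p$. If $M$ is permuted, $\hat H^+(M)$ is the $\mathbb F_2$-span of the fixed basis vectors. Hence test functors commute with tensor products of permuted groups.

**Lemma 1.**

(a) *An extension of permuted groups is permuted, and every test functor is exact on it.*

(b) *Let $\iota:M\to N$ be a homogeneous $\star$-equivariant map of permuted groups. If $F(\iota)$ is injective for every test functor $F$, then $\iota$ is injective and its cokernel is permuted.*

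*Proof.* Part (a) follows from the six-term sequence and the fact that the extension splits over ℤ. In (b), injectivity modulo every prime makes $\iota$ injective with torsion-free cokernel. Finally, $\hat H^-(\operatorname{coker}\iota)\cong\ker\hat H^+(\iota)=0$. ∎

If $t$ acts on $M$ and commutes with $\star$, call $M$ *good* when it is permuted and $t$ is injective on every $F(M)$. By Lemma 1(a), extensions of good groups are good.

**The algebra $R_\alpha$ is good.** Filter it by the length of $w$ in (K1). On each layer $\star$ permutes the basis, and $t$ maps the basis injectively and equivariantly to itself.

## 3. The Harder–Narasimhan filtration

In this section the Cartan matrix is arbitrary. Fix an additive function $\theta:Q^+\to\mathbb R$. The *slope* of $\beta\neq0$ is $\theta(\beta)/\operatorname{ht}\beta$. A word is *semistable* if no prefix has larger slope than the whole word. Put
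$$C_\alpha=R_\alpha/\langle e(\mathbf i):\mathbf i\text{ is not semistable}\rangle .$$

Let $\pi=(\beta_1,\dots,\beta_k)$ have sum $\alpha$ and weakly decreasing slopes $\mu_1,\dots,\mu_k$. It divides the $n$ positions into blocks of sizes $\operatorname{ht}\beta_a$. We use the following notation.

- $p_\pi$ is the concave function on $[0,n]$ with $p_\pi(0)=0$ and slope $\mu_a$ on block $a$.
- $R_\pi=\bigotimes R_{\beta_a}\subset R_\alpha$ has identity element $e_\pi$, and $C_\pi=\bigotimes C_{\beta_a}$.
- A *shuffle* is a permutation that is increasing on each block.

By (K1),
$$\Delta_\pi:=R_\alpha e_\pi\otimes_{R_\pi}C_\pi=\bigoplus_{u\text{ shuffle}}\psi_u\otimes C_\pi .$$

Call $\pi$ a *type* if its slopes decrease strictly. For a word $\mathbf i$, let $p_{\mathbf i}$ be the least concave majorant of $r\mapsto\theta(\alpha_{i_1}+\dots+\alpha_{i_r})$. Its corners cut $\mathbf i$ into semistable words. Their weights form the *type of $\mathbf i$*.

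Order the types lexicographically by $(p_\pi(n-1),p_\pi(n-2),\dots)$, breaking ties arbitrarily. A pointwise larger polygon gives a larger type, and $(\alpha)$ is the least type. Let $J_{\ge\pi}$ and $J_{>\pi}$ be the ideals generated by the $e(\mathbf i)$ of type $\ge\pi$ and $>\pi$ respectively.

**Lemma 2.** *Let $\pi$ be a type and $\bar R=R_\alpha/J_{>\pi}$. Then $\bar Re_\pi=\Delta_\pi$ and $e_\pi\bar Re_\pi=C_\pi$. Moreover $e_\pi e(u\mathbf i)=0$ whenever $\mathbf i$ has type $\pi$ and $u\ne1$ is a shuffle.*

*If instead all parts of $\pi$ have the same slope, then $C_\alpha e_\pi=\Delta_\pi$.*

*Proof.* Let $\mathbf i=\mathbf i_1\cdots\mathbf i_k$, where $\mathbf i_a$ has weight $\beta_a$. Then $p_{\mathbf i}\ge p_\pi$, with equality exactly when every $\mathbf i_a$ is semistable. So the kernel of $R_\alpha e_\pi\to\Delta_\pi$ lies in $J_{>\pi}e_\pi$.

Suppose every $\mathbf i_a$ is semistable. A prefix of $u\mathbf i$ of length $r$ is a shuffle of prefixes of the $\mathbf i_a$, say of lengths $r_a$. Its $\theta$-value is at most
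$$\sum r_a\mu_a\le p_\pi(r).\tag{1}$$
Thus $p_{u\mathbf i}\le p_\pi$. Equality at all corners of $p_\pi$ forces $u$ to preserve the blocks, so $u=1$. Hence for $u\neq1$ the word $u\mathbf i$ has a strictly smaller polygon. It follows that $e_\pi e(u\mathbf i)=0$ and $J_{>\pi}\Delta_\pi=0$. This proves the claims for types.

When the slopes are equal, (1) shows that all the words $u\mathbf i$ are semistable, and the same argument applies. ∎

**Theorem B.** *For every $\alpha$, the algebra $C_\alpha$ is good. For every type $\pi$, multiplication is an isomorphism*
$$\iota:\Delta_\pi\otimes_{C_\pi}\Delta_\pi^\star\longrightarrow J_{\ge\pi}/J_{>\pi}.$$

*Proof.* Use induction on the height of $\alpha$, and then descend through the types, starting from the good algebra $R_\alpha$. Suppose that $\bar R=R_\alpha/J_{>\pi}$ is good. If $\pi=(\alpha)$, we are done. Otherwise each $C_{\beta_a}$ is good by induction. We show that $\iota$ is injective and that $R_\alpha/J_{\ge\pi}$ is good.

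Write $e=e_\pi$. Identify the source $M$ of $\iota$ with the matrices over $C_\pi$ indexed by shuffles, so that
$$\iota(c)=\sum\psi_uc_{uv}\psi_v^\star,\qquad (c^\star)_{uv}=c_{vu}^\star .$$
Then $M$ is permuted, and each $F(M)$ is a sum of copies of $F(C_\pi)$. By Lemma 2, the image of $\iota$ is $\bar Re\bar R=J_{\ge\pi}/J_{>\pi}$.

*Step 1: $\iota$ has a left inverse up to a central factor.* Put
$$q(x,x')=(x-x')\prod_{i\ne j}Q_{ij}(x,x'),\qquad D_{ab}=\prod_{\substack{r\in\text{block }a\\ s\in\text{block }b}}q(y_r,y_s),\qquad D=\prod_{a<b}D_{ab}.$$
Each $D_{ab}$ is central in $C_\pi$ and $\star$-fixed. Consider the matrix $G=(e\varphi_{u^{-1}}\psi_ve)$ over $C_\pi$, and define a matrix $U$ by $\varphi_we=\sum_v\psi_vU_{vw}$ in $\Delta_\pi$.

By (K1), $U$ is triangular with respect to length. On each word, its diagonal entries are products of factors $y_r-y_s$ over inversions of a shuffle. Such $r,s$ lie in different blocks. So $U$ is invertible over $C_\pi[D^{-1}]$.

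Next, $GU=(e\varphi_{u^{-1}}\varphi_we)$ is diagonal. Indeed, if $u\ne w$, write $u^{-1}w=u'x$, where $u'\ne1$ is a shuffle and $x$ preserves the blocks. By (K2), the entry lies in $e\varphi_{u'}C_\pi$, which is zero by Lemma 2. The diagonal entries divide $D$, by (K2).

Hence $G$ is invertible over $C_\pi[D^{-1}]$. Clearing denominators in $G^{-1}$ gives an integer $N$ and elements $\eta_u\in e\bar R$ with $\eta_u\psi_ve=\delta_{uv}D^N$. The map
$$\kappa:\bar R\to M,\qquad x\mapsto(\eta_ux\eta_v^\star)$$
commutes with $\star$ and $t$, and $\kappa\iota=D^{2N}$.

*Step 2: for every test functor $F$, the element $D$ is injective on $V=F(C_\pi)$ and on $V/tV$.* Write $t=t_1\cdots t_k$, where $t_a$ is the product of the dots in block $a$. The space $V=\bigotimes F(C_{\beta_a})$ has one grading for each block. Each $t_a$ is injective on $V$, and on $V/t_cV$ for $c\ne a$.

The polynomial $q$ has leading coefficient $\pm1$ in each variable. So the top component of $D_{ab}$ for the $a$th grading is, up to sign, a power of $t_a$. The same holds for $b$. At least one of $a,b$ differs from $c$. Taking top components therefore shows that $D_{ab}$ is injective on $V$ and on each $V/t_cV$. Finally, $V/tV$ has a filtration with quotients $V/t_1V,\dots,V/t_kV$.

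*Step 3.* By Steps 1 and 2, the map $F(M)\to F(\bar R)$ is injective and stays injective modulo $t$. By Lemma 1, $\iota$ is injective, its cokernel $R_\alpha/J_{\ge\pi}$ in $\bar R$ is permuted, and
$$F(R_\alpha/J_{\ge\pi})=F(\bar R)/F(M).$$
The snake lemma shows that $t$ is injective on this quotient. ∎

## 4. Semistable quotients in finite type

Now assume finite type, and choose the $\theta(\alpha_i)\in(0,1)$ linearly independent over ℚ. Two weights then have equal slope exactly when they are proportional.

**Lemma 3.** *Over an algebraically closed field, $C_\alpha$ has exactly one graded simple module, up to shift, if $\alpha$ is a multiple of a positive root. Otherwise $C_\alpha=0$.*

*Proof.* Let $s(\alpha)$ be the number of simple modules. By Lemma 2, the simple $R_\alpha$-modules killed by $J_{>\pi}$ but not by $J_{\ge\pi}$ correspond to the simple $C_\pi$-modules. By (K4), $\sum_\pi\prod_as(\beta_a)$ is therefore the number of partitions of $\alpha$ into positive roots. This identity determines $s$ recursively. The indicator function of the multiples of positive roots also satisfies it: group the equal roots in a partition, and sort the groups by slope. ∎

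Fix a sequence $j_1,j_2,\dots$ that cycles through $I$. For a finitely supported sequence $\mathbf a$ of nonnegative integers, put $\mathbf j^{\mathbf a}=j_1^{a_1}j_2^{a_2}\cdots$, and call $j_k^{a_k}$ its $k$th *run*. Every word has this form, and choosing the exponents greedily gives its lexicographically largest $\mathbf a$.

We will use that finitely generated graded projective modules are free over a nonnegatively graded ring whose degree zero part is ℤ.

**Lemma 4.** *Let $E$ be a torsion-free quotient of $R_\alpha$ by a $\star$-stable homogeneous ideal. Suppose that it has exactly one graded simple module, up to shift, over every algebraically closed field. Let $\mathbf a$ be lexicographically largest with $e(\mathbf j^{\mathbf a})\ne0$ in $E$. Take $\omega,\delta,\epsilon$ from (K3) on this word. Let $B$ be the image of $Z_{\mathbf a}e(\mathbf j^{\mathbf a})$ in $E$, and put $P=E\epsilon$.*

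*Then $\epsilon E\epsilon\cong B$ and $E\epsilon E=E$. Each word space of $P$ is a graded free $B$-module of finite rank. After a grading shift of $P$, we have $E\cong P\otimes_BP^\star$, compatibly with $\star$.*

*Proof.* Put $\mathbf i=\mathbf j^{\mathbf a}$. Suppose that $w\mathbf i=\mathbf i$ and $w\notin\mathfrak S_{\mathbf a}$. Let the first run not preserved by $w$ be the $k$th, ending at position $r$. Choose $l>r$ with $w(l)$ minimal. Then $w(l)$ lies in the $k$th run, so $i_l=j_k$.

String $l$ crosses all the strings $r+1,\dots,l-1$. So some reduced expression for $w$ first moves it to position $r+1$. The resulting word begins with $j_1^{a_1}\cdots j_k^{a_k+1}$, and is zero in $E$ by maximality.

By (K1), $e(\mathbf i)Ee(\mathbf i)$ is thus a quotient of the nil-Hecke algebra of $\mathfrak S_{\mathbf a}$. By (K3) it is a matrix algebra over $B$, and $\epsilon E\epsilon\cong B$.

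Since $E\epsilon$ is a nonzero free abelian group, $\epsilon$ is nonzero over every field. So it does not kill the unique simple module. Hence $E/E\epsilon E$ vanishes over every algebraically closed field, and is zero. By Morita theory, $E\cong E\epsilon\otimes_B\epsilon E$, and $P$ is finitely generated projective over $B$. Its word spaces are therefore free.

Finally, $E\epsilon=E\omega$, and left multiplication by $\delta$ identifies $\omega E$ with $\epsilon E$. The isomorphism becomes
$$E\omega\otimes_B\omega E\to E,\qquad x\omega\otimes\omega x'\mapsto x\omega x'.$$
It commutes with $\star$. It has degree zero if the generator $\omega$ of $P$ is placed in degree $\frac12\deg\omega$, which is an integer. ∎

**Proposition 5.** *For a positive root $\beta$, the algebra $B^{(m)}$ that Lemma 4 attaches to $C_{m\beta}$ is isomorphic to $\mathrm{Sym}_m$.*

*Proof.* Lemma 4 applies by Theorem B and Lemma 3. Write $\mathbf a,\epsilon,B,P$ for the data of $C_\beta$, and $\epsilon_m,P_m$ for those of $C_{m\beta}$. Let $N$ be the rank of $P$ over $B$, and let $\pi=(\beta,\dots,\beta)$. By Lemma 2,
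$$M:=C_{m\beta}\,\epsilon^{\otimes m}=\bigoplus_u\psi_u\otimes P^{\otimes m}.$$
This is a right $B^{\otimes m}$-module and a nonzero projective left $C_{m\beta}$-module. So, ignoring shifts, $M\cong P_m^{\oplus r}$, where $\epsilon_mM$ is free of rank $r\ge1$ over $B^{(m)}$. In particular, the same words occur in $M$ and in $C_{m\beta}$.

*Step 1: $\epsilon_mM$ is free of rank one over $B^{\otimes m}$.* If $\mathbf j^{\mathbf c}$ is a shuffle of $m$ words of $P$, these words are $\mathbf j^{\mathbf c_1},\dots,\mathbf j^{\mathbf c_m}$, where $\mathbf c_b$ counts the letters that the $b$th word contributes to each run. We have $\sum\mathbf c_b=\mathbf c$ and $\mathbf c_b\le\mathbf a$. So the largest $\mathbf c$ is $m\mathbf a$, and it forces every $\mathbf c_b=\mathbf a$. Thus
$$V:=e(\mathbf j^{m\mathbf a})M=\bigoplus_u\psi_u\otimes\bigl(e(\mathbf j^{\mathbf a})P\bigr)^{\otimes m},$$
where $u$ runs over the shuffles that send the $k$th run of each factor into the $k$th run, for all $k$.

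There are $|\mathfrak S_{m\mathbf a}|/|\mathfrak S_{\mathbf a}|^m$ such shuffles, and $e(\mathbf j^{\mathbf a})P$ has rank $|\mathfrak S_{\mathbf a}|$ over $B$. So $V$ has rank $|\mathfrak S_{m\mathbf a}|$. By (K3), it is a sum of that many copies of $\epsilon_mM$.

*Step 2: $B^{(m)}$ acts through symmetric tensors.* Among these shuffles, let $u_0$ be the one that keeps the $m$ copies of each run in order. The others are $vu_0$ with $v\in\mathfrak S_{m\mathbf a}$, and the lengths add. So we may take $\psi_{vu_0}=\psi_v\psi_{u_0}$.

An element $f\in Z_{m\mathbf a}$ commutes with $\psi_v$ on $V$. Also $f\psi_{u_0}\otimes p=\psi_{u_0}\otimes(u_0^{-1}f)p$, because the error terms in (K1) involve shorter shuffles, which do not occur in $V$. So $f$ acts on $V$ as right multiplication by the image of $u_0^{-1}f\in Z_{\mathbf a}^{\otimes m}$. This tensor is symmetric. Together with Step 1, we obtain a graded embedding
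$$B^{(m)}\subset(B^{\otimes m})^{\mathfrak S_m},$$
and $B^{\otimes m}$ is free of rank $r$ over $B^{(m)}$.

*Step 3: $r=m!$.* We count ranks over $B^{\otimes m}$. The module $\epsilon^{\otimes m}M=\operatorname{Hom}(M,M)\cong(\epsilon_mM)^{\oplus r}$ has rank $r$. Since $C_\beta\cong P^{\oplus N}$, the module $e_\pi M$ has rank $N^mr$.

On the other hand, $\beta$ is primitive in the root lattice. So every nonempty proper prefix of a semistable word of weight $\beta$ has strictly smaller slope. A shuffle therefore contributes to $e_\pi M$ exactly when it permutes whole blocks. This gives rank $m!\,N^m$.

*Step 4: $B=\mathbb Z[z]$.* Extend scalars to any field $k$. Put $Y=B_+/B_+^2$, and give $k\oplus Y$ the multiplication with $Y^2=0$. There is a surjective algebra map
$$B\otimes B\to k\oplus Y,\qquad b\otimes1\mapsto\bar b,\quad 1\otimes b\mapsto-\bar b\qquad(b\in B_+).$$
It kills all symmetric tensors of positive degree. By Steps 2 and 3 for $m=2$, its target has dimension at most $2$. So $B$ is generated over $k$ by one homogeneous element.

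It is infinite-dimensional, because $t$ is injective on $C_\beta$ by Theorem B. So it is a polynomial ring in one variable over every field. Since $B$ is free over ℤ, a generator $z$ of its lowest nonzero positive degree generates $B$ modulo every prime. Thus $B=\mathbb Z[z]$.

Finally, $B^{\otimes m}=\mathbb Z[z_1,\dots,z_m]$ is free of rank $m!$ over both $B^{(m)}$ and $\mathrm{Sym}_m\supset B^{(m)}$. So $\mathrm{Sym}_m$ is projective, hence free, of rank one over $B^{(m)}$. The two rings are therefore equal. ∎

## 5. Proof of Theorem A

### The algebras

We recall the standard description of weighted KLRW algebras of a tree; see [W1, §4] and [W2, §1 and Theorem A].

Add *red* vertices $\infty_1,\dots,\infty_\ell$ to the Dynkin diagram, joining $\infty_a$ to $\rho_a$ by a simple edge. Call the old vertices *black*. Put $\hat\alpha=\alpha+\sum\alpha_{\infty_a}$. The dot $z_a$ on the string $\infty_a$ is central in $R_{\hat\alpha}$.

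Call a word *ordered* if its red letters appear in the order $\infty_1,\dots,\infty_\ell$. Let $f$ be the sum of the corresponding idempotents. Webster's algebra with red strings is
$$T=fR_{\hat\alpha}f/(z_1,\dots,z_\ell).$$
Its cyclotomic quotient $\overline T$ kills the ordered words that end in a black letter.

A Dynkin diagram is a tree. So we can translate the strings of each residue horizontally until every ghost crossing becomes an ordinary crossing, renumbering the red strings if necessary. This identifies $W$ with a direct sum, over $\alpha$, of algebras
$$\bigoplus_{\mathbf i,\mathbf i'\in X}e(\mathbf i)\,T\,e(\mathbf i'),\tag{2}$$
where $X$ is a finite family of ordered words, possibly with repetitions. Replacing $T$ by $\overline T$ gives $\overline W$.

A red string with an arbitrary dominant label is a group of adjacent fundamental red strings, so (2) covers this case too. The words $\mathbf i\,\infty_1\cdots\infty_\ell$ give $R_\alpha$ and $R_\alpha^\Lambda$, where $\Lambda=\sum\Lambda_{\rho_a}$. These are the algebras for the positioning used in [MT]; see [MT0, §3F].

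### The proof

It suffices to work over ℤ, since all layers will be free abelian groups. Extend $\theta$ by $\theta(\alpha_{\infty_a})=L^{\ell+1-a}$, where $L>n+\ell$.

Consider two disjoint subwords, at least one of which has a red letter. The one containing the red letter of least index has the larger slope. So a word with red letters is semistable exactly when its red letter of least index comes last.

Apply Theorem B to $R_{\hat\alpha}$ and multiply by $f$ on both sides. If a part of $\pi$ contains two red letters, then no word of $\Delta_\pi$ is ordered, and the layer disappears. By Lemma 3, the remaining nonzero layers have types
$$\pi=(\gamma_1+\alpha_{\infty_1},\ \dots,\ \gamma_\ell+\alpha_{\infty_\ell},\ \text{the nonzero }m_\beta\beta\text{ in order of slope}).$$

By Theorem B, $C_{\gamma_a+\alpha_{\infty_a}}$ is good. Since $z_a$ is a central factor of $t$, Lemma 1(b) shows that multiplication by $z_a$ on this algebra is injective with permuted cokernel. The cokernel is $\overline T$ for one red string, which is $R^{\Lambda_{\rho_a}}_{\gamma_a}$. Lifting a homogeneous basis shows that $C_{\gamma_a+\alpha_{\infty_a}}$ is free over $\mathbb Z[z_a]$.

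So all layers of $fR_{\hat\alpha}f$ are free over $\mathbb Z[z_1,\dots,z_\ell]$, and we may set every $z_a=0$ layer by layer. The layers of $T$ are $\Delta\otimes_E\Delta^\star$, where
$$E=\bigotimes_aR^{\Lambda_{\rho_a}}_{\gamma_a}\otimes\bigotimes_\beta C_{m_\beta\beta},\qquad \Delta=\bigoplus_{u,\mathbf i}\psi_u\otimes e(\mathbf i)E,$$
and $u$ runs over the shuffles that keep the red letters in order. By (K4), $E\neq0$ exactly when each $\Lambda_{\rho_a}-\gamma_a$ is a weight of $V(\Lambda_{\rho_a})$.

Write each tensor factor of $E$ as $P\otimes_HP^\star$, as follows.

- For $C_{m_\beta\beta}$, use Lemma 4. Then $H=\mathrm{Sym}_{m_\beta}$ by Proposition 5.
- For a level one factor of multiplicity one, use Lemma 4, which applies by (K4).
- For any other level one factor, let $H$ and $P$ be the factor itself, with the idempotents $e(\mathbf i)$. It has a permuted basis compatible with them: its diagonal summands $e(\mathbf i)He(\mathbf i)$ are torsion-free with $\hat H^-=0$, and $\star$ exchanges the off-diagonal summands in pairs.

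Tensoring gives $E\cong P\otimes_{H_\lambda}P^\star$. Put
$$\Delta_\lambda=\Delta\otimes_EP=\bigoplus_{u,\mathbf i}\psi_u\otimes e(\mathbf i)P.$$
This is a sandwich datum for $T$, and it is free if the third case does not occur. Each displayed summand lies in a single word space. So $\bigoplus_{\mathbf i\in X}e(\mathbf i)\Delta_\lambda$ gives a datum for the algebra (2), after omitting empty cells. This proves parts 1 and 3.

A word ends in a black letter exactly when the last slope of its type is less than $1$. The last slope is $\theta(\hat\alpha)-p_\pi(n+\ell-1)$, so these types form an upper segment of our order. Their layers span an ideal of $T$ that contains all ordered words ending in a black letter. Each of these layers is generated by such words. This ideal is therefore the cyclotomic ideal, which proves part 2.

Every layer is permuted, so part 4 follows from Lemma 1(a). ∎

## 6. Why the basis of [MT] must be replaced

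**The listed diagrams need not span.** Take type $A_1$, two red strings and $n=1$, over a ring $k$. The affine and cyclotomic algebras are $k[y]$ and $k[y]/(y^2)$.

The highest weight crystals used in [MT, §6.7] each have one vertex at distance $1$, and $\mathfrak S_1$ is trivial. The string is anchored on a genuine red string, so it carries no affine dots. The bound on finite dots in [MT, §6.6] is $d_i-d_1(\mathbf p)-1=0$. So both sets in [MT, §6.8] have one element, and neither is a basis. Theorem A gives $k[y]/(y^2)$ two cells of rank one.

**No other choice of cells makes all sandwiched algebras algebras of dots.** The obstruction is the known non-cellularity of the zigzag algebra of type $D_4$ [ET]. Non-cellularity in finite type $D$ is credited to Muth in [MT].

**Proposition 6.** *In type $D_4$ with central vertex $2$, let $\alpha$ be the highest root. Over a field, $A=R^{\Lambda_2}_\alpha$ has no sandwich datum in which every $H_\lambda$ is commutative with trivial involution.*

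*Proof.* We may assume that the field is algebraically closed. Suppose such a datum exists, and filter each $H_\lambda$ by ideals with one-dimensional quotients. Since $\Delta_\lambda$ is projective over $H_\lambda$, this filters $A$ by bimodules $V_s\otimes V_s^\star$. Hence
$$\dim e(\mathbf i)Ae(\mathbf i')=\sum_s\dim e(\mathbf i)V_s\cdot\dim e(\mathbf i')V_s .$$
By [KK, W1], the left side equals the contravariant form $(f_{\mathbf i}v,f_{\mathbf i'}v)$ on $V(\Lambda_2)$. Here $v$ is a highest weight vector with $(v,v)=1$, and $f_{\mathbf i}=f_{i_1}\cdots f_{i_n}$.

This module is the adjoint representation. The words
$$\mathbf i_1=12342,\quad \mathbf i_2=21342,\quad \mathbf i_3=32142,\quad \mathbf i_4=42132$$
give $f_{\mathbf i_j}v=\pm h_j$, and $(h_j,h_l)=a_{jl}$. So the nonnegative integer vectors $x_j=(\dim e(\mathbf i_j)V_s)_s$ satisfy $x_j\cdot x_l=|a_{jl}|$.

Each $x_j$ therefore has support of size two. The supports of $x_1,x_3,x_4$ are pairwise disjoint, and all three meet the support of $x_2$. This is impossible. ∎
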